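\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Poi}{\mathrm{Poi}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\agr}{agr}

\title{Planted trees can be hard to find back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconstruction of a known tree on $K$ vertices planted in an Erd\H{o}s--Rényi graph $\cG(n,\lambda/n)$ with fixed $\lambda$. For lines, stars and $D$-ary trees, Massoulié, Stephan and Towsley met no hard phase, in contrast with planted structures of low rank. We show, by reductions from planted clique, that trees do have hard phases.

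For every $\lambda>1$ we construct a tree for which detection is easy and a fraction $1-o(1)$ of the planted vertices can be recovered, while every polynomial-time estimator recovers a fraction $o(1)$. This assumes that planted clique on $N$ vertices cannot be solved in time about $\exp((\ln N)^{6/5})$. Under the polynomial-time partite planted clique conjecture, we obtain fractions $1-\delta$ and $\delta$ for any $\delta>0$.

We then consider recovery of the embedding of the tree, up to automorphism. For every $\lambda_0>0$ we construct one tree for which, under the partite conjecture, the gap between $1-o(1)$ and $o(1)$ persists for all $\lambda\in[\lambda_0,1.003\lambda_0]$.

The source of hardness is the injectivity of the embedding. It couples distant branches, and lets a tree impose a constraint on every pair of a large set of its vertices.
\end{abstract}

\section{Introduction}

This paper deals with the computational cost of locating a tree that has been added to a sparse random graph. The shape of the tree is known, its location is uniformly random, and only the union of the two graphs is observed.

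The model was introduced by Massoulié, Stephan and Towsley \cite{MST}. One of their motivations came from security: the tree records communications within a group of attackers, and one wants to know who belongs to the group.

Their other motivation was to understand what produces \emph{hard phases}, in which an inference task is feasible but no efficient algorithm performs it. Such phases are believed to occur for planted cliques, dense subgraphs and communities, which all have low rank. In the regimes they settled for lines, stars and $D$-ary trees, every task was either impossible or easy. There is a natural reason to expect this for all trees. Homomorphisms from a tree can be counted by dynamic programming, and one may hope that injectivity matters little when the tree is much smaller than the graph.

We show that this expectation is false, under planted clique assumptions. Our contributions are the following. For every $\lambda>1$ there is a tree of size $n^{o(1)}$ whose vertex set can be recovered almost entirely, although no polynomial-time estimator finds a positive fraction of it. This uses exactly the model and the overlap criterion of \cite{MST}, and the tree depends on $\lambda$. If one asks which vertex plays which role in the tree, then a single tree is hard on a whole interval of densities, and this interval can start at any $\lambda_0>0$.

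The mechanism is as follows. Suppose that the tree has two identical, easily recognized pieces on different branches. If one branch uses one of them, the other branch must use the other, so the two branches share a bit. With logarithmically many shared bits, two branches hanging from vertices $u$ and $v$ act like an edge between $u$ and $v$, without closing any cycle. The tree can thus contain cliques of such virtual edges. The noise also creates virtual edges, and we tune the branches so that these form an essentially independent dense random graph.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} states the results. Section~\ref{sec:prelim} treats an intermediate model common to both constructions. The two trees are built in Sections~\ref{sec:vertex} and~\ref{sec:embed}. The Appendix contains the proofs of all auxiliary statements.

\section{Related work}\label{sec:related}

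The closest work is \cite{MST}. Other sparse planted structures that have been studied include Hamiltonian cycles \cite{BDTWX}, matchings \cite{DWXY} and random spanning trees \cite{AALRS}. The statistical thresholds found in these three papers are attained by efficient algorithms. For matchings in hypergraphs, a first-order algorithmic transition is predicted by the cavity method \cite{ATSZ}. There, as here, the difficulty comes from disjointness constraints.

Arbitrary planted subgraphs are considered in \cite{MNSSZ,LPRZ} for recovery and in \cite{EH} for detection. Huleihel \cite{H} asks which planted structures have a statistical-computational gap for recovery, and proves low-degree lower bounds in dense graphs. Chen and Li \cite{CL} show that for planted graphs of small treewidth in $\cG(n,\lambda/n)$, the failure of low-degree tests implies the failure of all tests after noise is added. Trees with $O(\ln n)$ vertices can be searched for in polynomial time by colour coding \cite{AYZ}. To our knowledge, no hard phase was previously known for a planted tree.

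Planted clique has been the starting point of many reductions \cite{BR,MW,HWX,BBH}, including some that separate detection from recovery \cite{BJ}. Its partite version is due to Brennan and Bresler \cite{BB}.

We borrow three ideas. Our conversion of Bernoulli variables into Poisson variables is a rejection kernel, as in \cite{MW,HWX,BBH}. Encoding a bit by two interchangeable gadgets is familiar from worst-case reductions to packing problems \cite{GJ}. Finally, the principle that copies of a strictly balanced graph behave like independent objects is classical \cite{JLR}; see \cite{Rio} for couplings in this spirit.

\section{Model and main results}\label{sec:model}

Let $\Gamma=\Gamma_n$ be a known tree on $K$ vertices, and let $G_0\sim\cG(n,\lambda/n)$. Under the null hypothesis we observe $G=G_0$. Under the alternative we observe $G=G_0\cup\sigma(\Gamma)$, where $\sigma:V(\Gamma)\to[n]$ is an independent uniform injection. We write $\cK$ for the image of $\sigma$.

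{\bf Detection} is \emph{easy} if a polynomial-time test separates the two hypotheses with vanishing errors.

{\bf Reconstruction} is considered under the alternative, with two measures of accuracy.

\begin{definition}
The \emph{overlap} of an estimator $\hat\cK\subset[n]$ of size $K$ is $\ov(\hat\cK)=\dE|\hat\cK\cap\cK|$, as in \cite{MST}. The \emph{agreement} of an estimator $\hat\sigma:V(\Gamma)\to[n]$ is
\[
\agr(\hat\sigma)=\dE\max_{\varphi\in\mathrm{Aut}(\Gamma)}\big|\{x:\hat\sigma(x)=\sigma(\varphi(x))\}\big|.
\]
\end{definition}

We now state the hardness assumptions. Let $m=m(N)\le\sqrt N$ be any efficiently computable sequence, and take $\cG(mN,1/2)$ on the vertex set $[m]\times[N]$ as null distribution. The \emph{ordinary} alternative adds a clique on a uniform set of $m$ vertices. The \emph{partite} alternative adds a clique on $\{(i,a_i):i\in[m]\}$, with the $a_i$ independent and uniform in $[N]$. The advantage of a test is the difference between its acceptance probabilities under the alternative and the null. All algorithms may be randomized.

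\begin{conjecture}[Partite planted clique \cite{BB}]\label{cA}
Every polynomial-time test has advantage $o(1)$ against the partite alternative.
\end{conjecture}

\begin{conjecture}[Ordinary planted clique]\label{cB}
Every test running in time $\exp((\ln N)^{6/5})$ has advantage $o(1)$ against the ordinary alternative.
\end{conjecture}

The best known tests take time $\exp(\Theta(\ln^2N))$, and this is conjectured to be optimal \cite{MRS}. The result for the vertex set is the following.

\begin{theorem}[Vertex reconstruction]\label{thm:vertex}
Fix $\lambda>1$.
\begin{enumerate}
\item There is an explicit sequence of trees with $K=n^{o(1)}$ for which detection is easy and some estimator has overlap $(1-o(1))K$. Under Conjecture~\ref{cB}, every polynomial-time estimator has overlap $o(K)$.
\item For every $\delta>0$ there is an explicit sequence of trees with $K\le n^{\delta}$ for which detection is easy and some estimator has overlap at least $(1-\delta)K$ for large $n$. Under Conjecture~\ref{cA}, every polynomial-time estimator has overlap at most $\delta K$ for large $n$.
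\end{enumerate}
\end{theorem}

For the embedding, the tree need not be tuned to the exact density.

\begin{theorem}[Embedding reconstruction]\label{thm:embed}
Fix $\lambda_0>0$. There is an explicit sequence of trees with $K=n^{0.601+o(1)}$ such that the following holds for every $\lambda\in[\lambda_0,1.003\lambda_0]$. Detection is easy, and some estimator has agreement $(1-o(1))K$. Under Conjecture~\ref{cA}, every polynomial-time estimator has agreement $o(K)$.
\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Criterion & Density & Unrestricted & Polynomial time & Conjecture\\ \hline
$\ov/K$ & any given $\lambda>1$ & $1-o(1)$ & $o(1)$ & \ref{cB}\\
$\ov/K$ & any given $\lambda>1$ & $\ge1-\delta$ & $\le\delta$ & \ref{cA}\\
$\agr/K$ & all $\lambda\in[\lambda_0,1.003\lambda_0]$ & $1-o(1)$ & $o(1)$ & \ref{cA}\\ \hline
\end{tabular}
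\caption{Hard phases for planted trees. Detection is easy in each case.}
\end{table}

\begin{remark}
Theorem~\ref{thm:vertex} has no analogue for $\lambda<1$ and $K=\omega(\ln n)$. In that case the component of $G$ containing $\cK$ is the largest one with high probability, and its mean size is at most $K/(1-\lambda)$. By Jensen's inequality, a random $K$-subset of it has overlap at least $(1-\lambda-o(1))K$.

Our trees have unbounded degrees. We make no claim about bounded degrees, nor about an interval of densities for the overlap criterion.
\end{remark}

Real parameters are needed only to inverse polynomial precision, and we ignore rounding. No computability assumption on $\lambda$ is needed for hardness: the reductions succeed by exhibiting a clique, so they can try all values of $\lambda$ at that precision.

\section{Preliminary results}\label{sec:prelim}

\subsection{The wiring model}

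Both trees consist of an easily recognized \emph{frame}, to which paths called \emph{wires} are attached. The following model describes the problem that remains once the frame is known. Given $N$ and $m$, set
\[
Q=N^4,\qquad q=\ln Q,\qquad k=\lceil10\log_2Q\rceil,\qquad R=\lfloor Q(1-1/q)/m\rfloor .
\]
There are $Q$ \emph{hubs} $u\in[Q]$ and $Rm$ \emph{positions} $(r,i)\in[R]\times[m]$. The positions with the same $r$ form a \emph{cell}. The task will be to find which hub occupies each position.

Hub $u$ has $m$ \emph{sockets} $(u,j)$, $j\in[m]$. Position $(r,i)$ has $m$ \emph{routes} $(r,i,j)$. The route with $j=i$ is its \emph{tail}, and the others are its \emph{arms}. A route has a length $L$ and marked times $0=t_0<t_1<\dots<t_T=L$, to which we allot \emph{terminals}:
\begin{itemize}
\item On a tail, each time $t_a$ with $a\ge1$ has its own terminal.
\item On an arm, $T=k+1$ and the last time has its own terminal. For each $a\in[k]$, the arms $(r,i,j)$ and $(r,j,i)$ share a pair of \emph{twin} terminals, numbered $0$ and $1$.
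\end{itemize}
Terminals are not shared in any other way. Sockets and terminals are called \emph{anchors}.

A \emph{layout} consists of a set $V$ with $|V|\le n$, a probability $p$, and pairwise disjoint subsets of $V$: a set $W$, and a set $S_h$ of \emph{ports} for each anchor $h$.

Fix a route $(r,i,j)$, a hub $u$ and, for an arm, a string $z\in\{0,1\}^k$. They define a \emph{template} $A=(A_0,\dots,A_L)$. Here $A_0=S_{(u,j)}$, and $A_{t_a}$ is the port set of the $a$-th terminal, twin number $z_a$ being used when there is a choice. At unmarked times $A_t=W$. A \emph{copy} of $A$ is a self-avoiding path $x_0,\dots,x_L$ with $x_t\in A_t$. A \emph{random copy} has independent uniform $x_t\in A_t$. For an integer interval $[a,b]\subset[0,L]$ put
\[
\mu_A([a,b])=p^{b-a}\prod_{t=a}^b|A_t|,\qquad \mu_A=\mu_A([0,L]).
\]

For $i<j$, a \emph{bridge} of type $(r,i,j)$ from $u$ to $v$ consists of two vertex-disjoint paths. One is a copy of the template $A$ of arm $(r,i,j)$ with hub $u$ and some string $z$. The other is a copy of the template $A'$ of arm $(r,j,i)$ with hub $v$ and the complementary string. Bridges are the virtual edges of the Introduction. Each twin occurs exactly once in $A$ or $A'$, so
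\[
\nu_{rij}(u,v):=2^k\mu_A\mu_{A'}
\]
does not depend on $z$. A \emph{random bridge} has a uniform string $z$ and independent random copies of $A$ and $A'$.

The planted system $P^*$ is drawn as follows. Choose distinct hubs $u_{ri}$ uniformly. Take a random copy of each tail $(r,i,i)$ at hub $u_{ri}$, and a random bridge of each type $(r,i,j)$ from $u_{ri}$ to $u_{rj}$. One observes the layout and the \emph{host graph} $X\cup P^*$, where $X$ is an independent Erd\H{o}s--Rényi graph on $V$ with edge probability $p$.

We assume throughout that $Q\to\infty$ and that, for all templates,
\begin{equation}\label{eq:standing}
q^{1.1}\le m\le Q^{1/8},\qquad L\le q^4,\qquad p\le Q^{-20},\qquad |A_t|\ge Q^{20}.
\end{equation}

\begin{definition}
A cell is \emph{good} if its templates and bridges satisfy:
\begin{itemize}
\item[(G1)] $\mu_A(I)\ge Q^{20}$ for every nonempty proper subinterval $I$ of $[0,L]$;
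\item[(G2)] $Q^{-3/5}\le\mu_A\le Q^{-2/5}$ for tails, and $\mu_A\le Q^{-9/2}$ for arms;
\item[(G3)] $(\ln m)^2\le\nu_{rij}(u,v)\le m/q^{1.01}$.
\end{itemize}
An \emph{object} is a tail copy or a bridge of a good cell. We write $\cO(Y)$ for the set of objects contained in a graph $Y$.
\end{definition}

\subsection{Structure, feasibility and hardness}

The estimates below are uniform over layouts satisfying \eqref{eq:standing}. Let $X^\circ$ be $X$ with the edges of all its objects removed. Let $\Pi$ be an independent list drawn as follows, for good cells only. It has $\Poi(\mu_A)$ random copies of each tail template $A$, and $\Poi(\nu_{rij}(u,v))$ random bridges of type $(r,i,j)$ from $u$ to $v$, all independently.

The first result says that the objects in the noise can be erased and replanted.

\begin{lemma}\label{lem:poisson}
The host graph can be coupled with independent $X^\circ,\Pi,P^*$, keeping the same $P^*$, so that with probability $1-o(1)$:
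\begin{enumerate}
\item the host graph equals $X^\circ\cup\Pi\cup P^*$;
\item the paths of $\Pi$ and $P^*$ are self-avoiding and pairwise vertex-disjoint;
\item the objects of the host graph are exactly those of $\Pi$ and the planted tails and bridges of good cells.
\end{enumerate}
Moreover, $\cO(X)$ and $\cO(X\cup P^*)$ can be listed in time $n^{O(1)}$ with probability $1-o(1)$.
\end{lemma}

Each good cell is therefore a clique planted among Poisson counts, and maximum likelihood finds it.

\begin{proposition}\label{prop:it}
There is an estimator that, for each good cell $r$, returns all the hubs $u_{ri}$ and all the planted tails of that cell with probability $1-o(1)$. It does not depend on how hubs and twins are numbered.
\end{proposition}

For the converse, we allow the layout to be random and to come with side information. We require that the two can be sampled together in time $n^{O(1)}$, and that the host graph is then drawn as above. A \emph{guesser} receives all of this and returns hubs $\hat u_{ri}$ in time $n^{O(1)}$. Its \emph{success rate} is
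\[
\frac1{Rm}\sum_{r,i}\dP(r\text{ is good and }\hat u_{ri}=u_{ri}).
\]

\begin{proposition}\label{prop:hard}
Fix $\eta>0$. A guesser with success rate at least $\eta$ yields an algorithm running in time $n^{O(1)}$ that, under the partite alternative, finds a clique of size $\lceil3\log_2(mN)\rceil$ with probability at least $\eta/2-o(1)$.
\end{proposition}

\begin{corollary}\label{cor:hard}
Every guesser has success rate $o(1)$ in each of the following cases:
\begin{enumerate}
\item $n\le N^{O(1)}$ and Conjecture~\ref{cA} holds;
\item $m=\lceil q^{1.1}\rceil$, $\ln n\le q^{1.1}$ and Conjecture~\ref{cB} holds.
\end{enumerate}
\end{corollary}

\section{Proof strategy for vertex reconstruction}\label{sec:vertex}

Fix $\lambda>1$. Constants in this section depend only on $\lambda$. Let $\varepsilon$ be either a sufficiently small constant or $(\ln\ln n)^{-1/2}$. Set
\[
N=\lfloor n^{\varepsilon/4}\rfloor,\quad m=\lceil q^{1.1}\rceil,\quad T_0=\lceil q^{2.5}\rceil,\quad
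\Delta=\lceil C_1q\rceil,\quad \ell=\Big\lceil\Big(20+\frac{60}{\ln\lambda}\Big)q\Big\rceil,
\]
where $C_1$ is a large constant. Note that $q\sim\varepsilon\ln n$. Each tail has $T_0$ terminals, so that tails make up most of the tree. There are $O(QT_0)\le Q^2$ anchors.

\subsection{Construction of the tree}

Let $b=\lceil16q\rceil$. A Hamming ball of radius $b/4$ contains at most a fraction $e^{-b/8}\le Q^{-2}$ of $\{0,1\}^b$. We can therefore choose greedily $Q^2$ words at mutual distance at least $b/4$. Give the same word to twins, and distinct words to terminals otherwise. Let $d=\lceil8e^2\lambda\rceil+1$.

The frame is the following forest.
\begin{itemize}
\item Each hub $u$ is a path formed by its sockets $(u,1),\dots,(u,m)$. A root is adjacent to all the sockets $(u,1)$.
\item Each terminal is a vertex from which a \emph{label path} with $b$ inner vertices leads to a \emph{marker}. The marker carries $3\Delta$ leaves. The $t$-th inner vertex carries $dw_t$ leaves, where $w$ is the word of the terminal.
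\item Each anchor also carries $\Delta$ leaves and one pendant path of length $\ell$, its \emph{stub}.
\end{itemize}
The \emph{core} consists of the root, the anchors and the label paths, markers included.

The ports of an anchor will be its descendants at depth $\ell$ in $G$, among which the end of its stub is hidden. To predict their number, take an anchor with its leaves and stub, and grow an independent $\Poi(\lambda)$ Galton--Watson tree from every vertex. Let $Z$ be the number of vertices at depth $\ell$, and let $s=\Delta\lambda^{\ell-1}\ge Q^{60}$. Define
\[
\xi=\ln\big(\min\{2,\max\{1/2,Z/s\}\}\big),\qquad\kappa=\dE\xi,\qquad\bar s=se^{\kappa}.
\]
The number $\kappa$ can be computed in polynomial time from the generating function of $Z$, truncated at degree $2s$.

For a route with gaps $g_a=t_a-t_{a-1}$, put $\pi_0=\bar s$ and $\pi_a=\pi_{a-1}\lambda^{g_a}\bar s/n$. Choose the integers $g_a$ successively so that
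\begin{equation}\label{eq:tuning}
Q^{30}\le\pi_a<\lambda Q^{30}\quad(0<a<T),\qquad \mu_*\le\pi_T<\lambda\mu_*,
\end{equation}
where $\mu_*=Q^{-1/2}$ for tails and $\mu_*=(q^{0.05}2^{-k})^{1/2}$ for arms. Then $g_a=(1-O(\varepsilon))\log_\lambda n$.

To obtain $\Gamma$, assign distinct hubs to the positions, and give one twin of each pair to each of its two arms. For every route $(r,i,j)$ add a wire with gaps $g_a$. It starts at the stub end of socket $j$ of the assigned hub and visits the stub ends of its terminals in order. Its other vertices are new. Each terminal lies in its own component of the frame and meets exactly one wire, so $\Gamma$ is a tree.

The tail wires have $\Theta(QT_0\ln n)$ vertices in total. The frame has $O(QT_0q)$ vertices, and the arm wires have $O(Qmk\ln n)=O(q^{-0.4}QT_0\ln n)$. Hence $K=n^{\varepsilon+o(1)}$ and, for a constant $C_2$,
\begin{equation}\label{eq:mass}
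\text{the tail wires contain at least $(1-C_2\varepsilon)K$ vertices.}
\end{equation}

\subsection{Coupling with the wiring model}

\begin{lemma}\label{lem:couple}
Up to total variation $o(1)$, the graph $G$ and its planted wires can be generated as follows. Sample, in polynomial time, a graph $F$ and a layout with $p=\lambda/n$. Then take $G=F\cup X\cup P^*$, the wires being the paths of $P^*$.

With probability $1-o(1)$, the layout and the host graph are determined by $G$ up to the numbering of hubs and twins, $|W|\ge n-n^{0.1}$, and the sizes $|S_h|$ coincide with independent copies of $Z$.
\end{lemma}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$ the layout satisfies \eqref{eq:standing}. Each cell is good with probability $1-o(1)$, uniformly over cells.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:vertex}}

The root has degree at least $Q$, whereas the degrees of $G_0$ are at most $\ln n$ with high probability. Detection is therefore easy.

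For reconstruction, extract the host graph from $G$ and apply Proposition~\ref{prop:it}. Output the vertices of the tails found, completed to a set of size $K$. By Lemmas~\ref{lem:couple} and~\ref{lem:good} and by \eqref{eq:mass}, the overlap is at least $(1-C_2\varepsilon-o(1))K$.

Now suppose that a polynomial-time estimator has overlap at least $(C_2\varepsilon+\eta)K$ for a fixed $\eta>0$ and infinitely many $n$. We build a guesser with side information $F$. It forms $G$, computes $\hat\cK$, and lists the objects. For a tail copy $P$, let $f(P)$ be the fraction of its vertices that lie in $\hat\cK$. Let $\Phi_{ri}$ be the sum of $f(P)$ over the listed tails of position $(r,i)$. The guesser picks one of these tails with probability $f(P)/\Phi_{ri}$ and returns its hub. If $\Phi_{ri}=0$ it answers arbitrarily.

Let $(r,i)$ be uniform, and let $f$ be the value at its planted tail. Let $\chi$ be the indicator that $r$ is good and that the conclusions of Lemma~\ref{lem:poisson} hold. By \eqref{eq:mass}, $\dE[\chi f]\ge\eta-o(1)$. The listed tails are disjoint, $|\hat\cK|=K$, and each tail has at least $K/(2Rm)$ vertices, so $\dE[\chi\Phi_{ri}]\le2$. By Cauchy--Schwarz, with $0/0=0$,
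\[
(\eta-o(1))^2\le\big(\dE[\chi\sqrt f]\big)^2\le\dE[\chi f/\Phi_{ri}]\;\dE[\chi\Phi_{ri}].
\]
The success rate is thus at least $\eta^2/2-o(1)$ for infinitely many $n$.

For $\varepsilon=(\ln\ln n)^{-1/2}$ this contradicts case 2 of Corollary~\ref{cor:hard}, and gives part 1 of the Theorem. For constant $\varepsilon$ it contradicts case 1. Taking $\varepsilon$ small in terms of $\delta$ gives part 2. \qed

\section{Proof strategy for embedding reconstruction}\label{sec:embed}

The bridges of Section~\ref{sec:vertex} have $\Theta(q\ln n)$ edges, so their number is very sensitive to $\lambda$. We now use large stars as ports, which shortens a bridge to $2k+2$ noise edges. A small constant-factor change of $\lambda$ then multiplies $\nu$ by a small power of $Q$. Condition (G3) tolerates this when $m$ is polynomial.

\subsection{Construction of the tree}

Set
\[
N=\lfloor n^{1/4000}\rfloor,\qquad m=\lfloor\sqrt N\rfloor,\qquad s=\lceil n^{0.45}\rceil,\qquad M=\frac n{\lambda_0s^2}=\Theta(Q^{100}).
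\]
All times are marked and $W$ is empty. Tails have length $1$ and arms have length $k+1$. Give each anchor a \emph{type} in $[Q^2]$. Twins share a type, the sockets $(u,j)$ with the same $j$ share a type, and types are otherwise distinct. The frame is the following forest.
\begin{itemize}
\item A root is adjacent to $Q$ hub vertices. Each hub is adjacent to its $m$ sockets and to $\lceil n^{0.6}\rceil$ leaves.
\item An anchor of type $\tau$ is adjacent to $\tau\lceil\ln^2n\rceil$ leaves and to its ports. Each port has $s$ further neighbours, its \emph{pins}.
\item A socket has $Q^{30}$ ports and a twin has $\lceil M\rceil$. The last terminal of a route has $\lceil M\mu_*Q^{-30}\rceil$ ports, where $\mu_*=Q^{-1/2}$ for tails and $\mu_*=(Q^{0.01}2^{-k})^{1/2}$ for arms.
\end{itemize}
Assign hubs and twins as before. For each route choose one port of each of its anchors, and join consecutive ports by an edge between two of their pins, using no pin twice. The result is a tree $\Gamma$.

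There are at most $n^{0.103}$ ports and $O(n^{0.553})$ pins. Thus $K\sim Qn^{0.6}$, and the leaves of assigned hubs account for $(1-o(1))K$ vertices.

\begin{lemma}\label{lem:stars}
Let $\lambda\in[\lambda_0,1.003\lambda_0]$. Join two ports whenever $G$ has an edge between their pins. Given the image of the frame, the resulting graph is a host graph with $p=1-(1-\lambda/n)^{s^2}$. For large $n$ the layout satisfies \eqref{eq:standing} and all cells are good.

With probability $1-o(1)$, $G$ determines the hubs, the layout and the host graph, up to numbering. Conversely, given the image of the frame and the host graph, $G$ can be sampled in polynomial time, with total variation error $o(1)$ jointly with $P^*$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:embed}}

Detection again follows from the maximum degree.

By Lemma~\ref{lem:stars} and Proposition~\ref{prop:it}, we can find the hubs of an expected fraction $1-o(1)$ of the positions. Map the leaves of each assigned hub of $\Gamma$ to distinct neighbours of the estimated hub. When the estimate is correct, all but $m+1+\ln n$ of these neighbours are planted leaves. Every permutation of the leaves of a hub is an automorphism, so the agreement is $(1-o(1))K$.

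Conversely, an automorphism of $\Gamma$ preserves degrees and numbers of adjacent leaves, hence the types of anchors. It therefore fixes the terminal of each tail, and also the hub nearest to that terminal. So it maps the leaves of each assigned hub to themselves.

Given a polynomial-time $\hat\sigma$, define a guesser whose side information is the image of the frame. It samples $G$ and computes $\hat\sigma$. For position $(r,i)$ it picks a uniform leaf $x$ of the corresponding hub of $\Gamma$, and returns the hub that has $\hat\sigma(x)$ as a leaf, if there is one. Its success rate is at least $\agr(\hat\sigma)/K-o(1)$. Case 1 of Corollary~\ref{cor:hard} completes the proof. \qed

\appendix

\section{Proof of preliminary results}

\subsection{Planted paths create no other objects}

\begin{lemma}\label{lem:hybrid}
Let $J$ be a fixed union of vertex-disjoint copies of templates, from any cells, with $v\le Q^4$ vertices in total. With probability at least $1-2vQ^{-7/2}$, every object of $X\cup J$ that uses an edge of $J$ consists of whole paths of $J$.
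\end{lemma}

\begin{proof}
Let $A$ be a template of a good cell and $P$ a copy of $A$ in $X\cup J$.

Suppose first that all edges of $P$ lie in $J$. Then $P$ is contained in one path $P'$ of $J$. The last vertex of $P$ is a port of a terminal used by a single route. So $P'$ belongs to the same route, has the same length, and equals $P$.

Call $P$ a \emph{hybrid} if some but not all of its edges lie in $J$. Its maximal runs of $J$-edges occupy disjoint proper subintervals $I_1,\dots,I_c$ of $[0,L]$. Each run can be placed in $J$ in at most $2v$ ways, and all the other edges of $P$ must lie in $X$. The expected number of hybrids with given runs is therefore at most
\[
\mu_A\prod_{a=1}^c\frac{2v}{\mu_A(I_a)} .
\]
There are at most $(L+1)^2$ intervals. By (G1), the expected number of hybrid copies of $A$ is at most
\begin{equation}\label{eq:hybrid}
\mu_A\Big[(1+2vQ^{-20})^{(L+1)^2}-1\Big]=O(\mu_A\,q^8vQ^{-20}).
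\end{equation}
There are at most $Rm^2Q2^k\le2Q^{12.125}$ templates, and $\mu_A\le1$ in good cells. So a hybrid exists with probability at most $vQ^{-7}$.

If there is no hybrid, an offending object must be a bridge with one arm in $J$ and the other in $X$. The first arm is one of at most $v$ paths. It fixes the route and the string of the second, leaving $Q$ choices of hub. By (G2), such a bridge exists with probability at most $v\cdot Q\cdot Q^{-9/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poisson}}

By (G2) and (G3), the mean number of items in $\Pi$ is at most
\begin{equation}\label{eq:total}
Q^2+R\binom m2Q^2m\le Q^{13/4}.
\end{equation}
An object $O$ with $e(O)$ edges has intensity $p^{e(O)}$ in $\Pi$, so \eqref{eq:total} also bounds $\dE|\cO(X)|$.

\emph{Items 2 and 3.} Take $X$, $\Pi$ and $P^*$ independent, and let $J$ consist of the paths of $\Pi$ and $P^*$. With high probability these have at most $Q^{3.4}$ vertices in total. Given the counts and hubs, the strings of the bridges are independent and uniform among at least $Q^{10}$ values. Given the templates, the vertices are independent and uniform in sets of size at least $Q^{20}$. So with high probability all strings are distinct, all vertices are distinct, and no edge of $J$ lies in $X$.

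The graph $X^\circ$ contains no object. Every object of $X^\circ\cup J$ thus uses an edge of $J$. By Lemma~\ref{lem:hybrid}, with high probability all of them consist of whole paths of $J$. As the strings are distinct, arms of different bridges cannot combine into a new bridge. This proves items 2 and 3 for $X^\circ\cup\Pi\cup P^*$. The same argument applies with $P^*$ omitted.

\emph{Item 1.} Let $\Pi'$ be an independent Poisson process on objects with intensity $w(O)=(p/(1-p))^{e(O)}$. By \eqref{eq:standing} and \eqref{eq:total}, the intensities of $\Pi$ and $\Pi'$ differ by total mass $O(Q^{13/4}q^8Q^{-20})$, including the mass that $\Pi$ gives to self-intersecting items. The two processes are therefore within $o(1)$ in total variation.

Call a pair $(Y,\mathcal L)$, formed of a graph and a list of objects, \emph{clean} if the objects of $\mathcal L$ share no edge with each other or with $Y$, and $\cO(Y\cup\mathcal L)=\mathcal L$. We have just shown that $(X^\circ,\Pi')$ is clean with high probability.

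Let $\mathcal D$ be the event that the objects of $X$ are pairwise edge-disjoint. Given $O\subset X$, the graph $X$ has the law of $X\cup O$. Applying Lemma~\ref{lem:hybrid} with $J=O$ gives
\[
\dP(\mathcal D^c)\le\sum_Op^{e(O)}\cdot4(q^4+1)Q^{-7/2}=o(1).
\]
The map $X\mapsto(X^\circ,\cO(X))$ is a bijection from $\mathcal D$ onto the clean pairs, and for a clean pair
\[
\dP(X=Y\cup\mathcal L)=\dP(X=Y)\prod_{O\in\mathcal L}w(O).
\]
Hence, given $\mathcal D$ and $X^\circ=Y$, the list $\cO(X)$ has exactly the law of $\Pi'$ conditioned on $(Y,\Pi')$ being clean. The variation distance between $(X^\circ,\cO(X))$ and $(X^\circ,\Pi')$ is then at most
\[
\dP(\mathcal D^c)+\dP\big((X^\circ,\Pi')\text{ is not clean}\big)=o(1).
\]
Since $X=X^\circ\cup\cO(X)$ and $P^*$ is independent of $X$, item 1 follows.

\emph{Listing.} For each template of a good cell, list the copies of its prefixes by extending one edge at a time. For $0<t<L$,
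\[
\mu_A([0,t])=\mu_A|A_t|/\mu_A([t,L])\le n.
\]
Condition on $P^*$, whose paths are disjoint with high probability. The computation leading to \eqref{eq:hybrid} applies to the prefix, all of whose subintervals are proper in $[0,L]$. It bounds the mean number of copies of the prefix in $X\cup P^*$ by $2n$. By Markov's inequality the search takes polynomial time with high probability. Bridges are obtained by pairing the arms found. \qed

\subsection{Proof of Proposition~\ref{prop:it}}

Fix a good cell and omit $r$ from the notation. Let $Z_{ij}(u,v)$ be the number of bridges of type $(i,j)$ from $u$ to $v$. By Lemma~\ref{lem:poisson}, we may assume that these are independent $\Poi(\nu_{ij}(u,v))$ variables, with $1$ added at each $(u_i,u_j)$. The estimator maximizes
\[
\Lambda(v)=\prod_{i<j}\frac{Z_{ij}(v_i,v_j)}{\nu_{ij}(v_i,v_j)},\qquad v\in[Q]^m.
\]
For $Y\sim\Poi(\nu)$ with $\nu$ large, there is an absolute $c>0$ such that
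\[
\dE\sqrt{Y/\nu}=1-\tfrac12\dE\big(\sqrt{Y/\nu}-1\big)^2\le1-\frac c\nu,
\qquad
\dE\sqrt{\frac\nu{1+Y}}\le\Big(\dE\frac\nu{1+Y}\Big)^{1/2}\le1 .
\]
The first inequality holds because $\dP(Y\le\nu-\sqrt\nu)$ is bounded away from zero.

If $v$ differs from the planted $u$ in $a$ coordinates, then at least $a(m-1)/2$ pairs differ. By independence and (G3),
\[
\dP(\Lambda(v)\ge\Lambda(u))\le\dE\sqrt{\Lambda(v)/\Lambda(u)}\le\exp(-c\,a\,q^{1.01}/4).
\]
There are at most $(mQ)^a\le e^{2aq}$ such $v$. Summing over $a\ge1$ shows that $u$ is the unique maximizer with high probability.

Finally, by (G2), with probability at least $1-mQ^{-2/5}$ there is no $i$ for which $\Pi$ contains a tail of position $i$ at hub $u_i$. The only such tail in the host graph is then the planted one. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}

\emph{A kernel.} Let $\nu_0=(\ln m)^2$, and let $\gamma$ be the law $\Poi(\nu_0)$. The variable $1+\Poi(\nu_0)$ takes the value $j$ with probability $\gamma(j)j/\nu_0$. Let $\beta$ be its law conditioned on being at most $3\nu_0/2$. The conditioning removes mass at most $e^{-c\nu_0}$, so $\beta\le2\gamma$ for large $m$. Thus $\alpha=2\gamma-\beta$ is a probability law, and $(\alpha+\beta)/2=\gamma$.

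\emph{The reduction.} Let $H$ be the input graph on $[m]\times[N]$. Sample the layout and the side information. Pick a uniform cell $r$, and stop if it is not good. Sample $X$, list its objects, and form $X^\circ$. For all other cells, sample the hubs, the planted paths and their part of $\Pi$. Let $U$ be the set of hubs still unassigned, so that $|U|\ge Q/q$. Cell $r$ is filled in as follows, with $\rho=Q^{-3/5}$.
\begin{enumerate}
\item Draw independent uniform \emph{candidates} $c_{ia}\in U$ for $(i,a)\in[m]\times[N]$. Stop if two coincide.
\item For each $i$ draw $Y_i\sim\Poi(\rho|U|)$, and stop if $Y_i<N-1$. Place one tail of position $(r,i)$ at each $c_{ia}$, and one at each of $Y_i-(N-1)$ further independent uniform hubs of $U$. At every hub $u$, with tail template $A$, place $\Poi(\mu_A-\rho\mathbf 1_{u\in U})$ more.
\item For $i<j$ and $(u,v)=(c_{ia},c_{jb})$, draw a number with law $\beta$ if $H$ contains the edge $\{(i,a),(j,b)\}$, and with law $\alpha$ otherwise. Add an independent $\Poi(\nu_{rij}(u,v)-\nu_0)$, and place that many bridges of type $(r,i,j)$ from $u$ to $v$. For every other $(u,v)$, place $\Poi(\nu_{rij}(u,v))$ such bridges.
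\end{enumerate}
All Poisson parameters are nonnegative by (G2) and (G3). Realize these tails and bridges as independent random copies and random bridges. Run the guesser on the union of $X^\circ$ and all the paths, stopping it if it exceeds its time bound.

\emph{Its law.} Steps 1 and 2 stop with probability $o(1)$, because $(mN)^2\le Q^{3/4}=o(|U|)$ and $\rho|U|\ge Q^{2/5}/q\gg N$.

Suppose that $H$ has the planted clique $\{(i,a_i)\}$, and define $u_{ri}=c_{ia_i}$. These hubs are independent and uniform in $U$, which is within $o(1)$ of a uniform choice of distinct hubs.

Apart from one tail at $u_{ri}$, the first part of step 2 places $Y_i$ tails at independent uniform hubs of $U$. This gives independent $\Poi(\rho)$ counts on $U$. The tail counts are therefore those of $\Pi$ together with $P^*$.

Now condition on the $a_i$ and on steps 1 and 2. The counts of step 3 are independent. Since $(\alpha+\beta)/2=\gamma$, each has law exactly $\Poi(\nu_{rij}(u,v))$, except at the pairs $(u_{ri},u_{rj})$. There the law is within $e^{-c\nu_0}$ of $1+\Poi(\nu_{rij}(u,v))$, and $m^2e^{-c\nu_0}=o(1)$.

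By Lemma~\ref{lem:poisson}, the graph produced and its hidden hubs are within $o(1)$ in total variation of the wiring model.

\emph{Finding a clique.} Since the success rate is at least $\eta$, with probability at least $\eta/2-o(1)$ the cell is good and at least $\eta m/2$ of its guesses are correct. Translate each guess $\hat u_{ri}$ that equals some $c_{ia}$ into the vertex $(i,a)$ of $H$. Correct guesses give vertices of the planted clique.

Let $t=\lceil3\log_2(mN)\rceil$, so that $t=O(q)=o(m)$. A uniform set of $t$ positions has only correct guesses with probability at least $(\eta/4)^t=N^{-O(1)}$. Testing $\lceil N(4/\eta)^t\rceil$ such sets finds a clique of size $t$ with high probability. \qed

\subsection{Proof of Corollary~\ref{cor:hard}}

With high probability $\cG(mN,1/2)$ has no clique of size $\lceil3\log_2(mN)\rceil$. A test that accepts only after finding such a clique thus has vanishing error under the null, however many attempts it makes.

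Suppose that the success rate is at least $\eta$ for infinitely many $n$. Given $N$, run Proposition~\ref{prop:hard} for every $n$ that corresponds to $N$. In case 1 this takes polynomial time and has advantage at least $\eta/2-o(1)$ for infinitely many $N$, which contradicts Conjecture~\ref{cA}.

In case 2, apply the same procedure to $\lceil e^m\rceil$ independent uniform relabellings of the input. Under the ordinary alternative, each relabelling puts one clique vertex in every part with probability $N^m/\binom{mN}m\ge m!/m^m\ge e^{-m}$. With probability at least $1/2$ one of them does so, and the first such relabelling has exactly the partite law. The advantage is at least $\eta/4-o(1)$ for infinitely many $N$, and the running time is $\exp(O((\ln N)^{1.1}))$. This contradicts Conjecture~\ref{cB}. \qed

\section{Detailed proofs for vertex reconstruction}

\subsection{Proof of Lemma~\ref{lem:couple}}

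\emph{Exploration.} Let $G_1$ be the union of $G_0$ and the planted frame. Explore $G_1$ breadth first from the planted core, revealing every pair with an endpoint at distance less than $\ell$ from the core. Let $F$ be the graph of revealed edges. It contains the frame.

Every vertex reached is joined to the frame by a path of $G_0$ of length at most $\ell$. Their mean number is thus at most $K\sum_{j\le\ell}\lambda^j\le n^{0.01}$ for small $\varepsilon$, and with high probability there are at most $n^{0.1}$.

During the first $n^{0.1}$ steps, the probability that a noise edge leads to a frame vertex or to a vertex already seen is $O(n^{-0.8})$. The number of new children at each step is within $O(n^{-0.9})$ of $\Poi(\lambda)$ in total variation. So with high probability $F$ consists of the core with disjoint trees hanging from its vertices, and the trees at the anchors coincide with independent copies of the tree defining $Z$, cut at depth $\ell$.

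Let $V$ be the set of vertices at distance at least $\ell$ from the core, and $W$ the set at distance greater than $\ell$. Let $S_h$ be the set of depth-$\ell$ descendants of $h$. Number the hubs and twins by the order of their vertices in $[n]$.

\emph{Conditional law.} Condition on $F$ and on the embedding of the core up to permutations of hubs and swaps of twins. Assume that $F$ is the core with disjoint hanging trees, an event determined by this data. The unrevealed pairs are the pairs in $V$, and they form an independent graph $X$ with $p=\lambda/n$.

All embeddings of the frame that are consistent with the data are equally likely, since each leaves the same number of edges of $F$ to be supplied by $G_0$. Permutations of hubs and swaps of twins are automorphisms of the frame, so they are uniform. At an anchor $h$, an embedding chooses a vertex of $S_h$, which determines the stub, and then $\Delta$ leaves among the other children of $h$. The number of choices of leaves does not depend on the stub. Hence the stub ends are uniform in the sets $S_h$, independently of each other and of the assignment of hubs and twins.

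The remaining wire vertices are a uniform sample without replacement from outside the frame. This is within $O((K^2+Kn^{0.1})/n)=o(1)$ of an independent uniform sample from $W$. The wires therefore have the law of $P^*$, up to $o(1)$. They lie in $V$, so exploring $G$ in place of $G_1$ gives the same $F$ and the same layout.

\emph{Identification.} With high probability the degrees of $G_0$ are $O(\ln n/\ln\ln n)=o(\Delta)$. The vertices of degree at least $\Delta$ in $G$ are then the root, the markers and the anchors, and these three classes have separated degrees. The sockets and their order are read from the subgraph induced on these vertices.

A path that leaves the core and returns to it has length at least $2\ell>b+1$. So each label path is the unique shortest path from its marker to an anchor.

By a Chernoff bound, more than $e^2\lambda b$ noise edges meet the inner vertices of a given label path with probability at most $e^{-b}\le Q^{-16}$. With high probability this happens for none of them. The degrees of the inner vertices, minus $2$, are then at $\ell^1$ distance less than $db/8$ from $dw$. Distinct words, multiplied by $d$, are at distance at least $db/4$, so $w$ is determined. This identifies the core, and with it the layout and the host graph. \qed

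\subsection{Proof of Lemma~\ref{lem:good}}

\emph{Port counts.} Let $U_j$ be the size of generation $j$ of a $\Poi(\lambda)$ Galton--Watson tree, divided by $\lambda^j$. Put $\psi_j(\theta)=\ln\dE e^{\theta U_j}$. Then $\psi_0(\theta)=\theta$ and
\[
\psi_{j+1}(\theta)=\lambda\big(e^{\psi_j(\theta/\lambda)}-1\big).
\]
Let $B=4/(\lambda-1)$. Using $e^x-1\le x+x^2$ on $[0,1]$, induction gives $\psi_j(\theta)\le\theta+B\theta^2$ for $0\le\theta\le\min(1/B,1/2)$. So the $U_j$ have mean $1$ and a uniformly bounded exponential moment.

The variable $Z/\lambda^{\ell-1}$ is the sum of $\Delta$ independent copies of $U_{\ell-1}$, from the leaves, and of a term $\sum_{j=0}^\ell\lambda^{j+1-\ell}U'_j$, from the anchor and its stub. Here $U'_j$ has the law of $U_j$. The weights sum to at most $\lambda^2/(\lambda-1)$, so by convexity this term also has a bounded exponential moment. Bernstein's inequality gives
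\begin{equation}\label{eq:conc}
\dP(|Z/s-1|>t)\le Ce^{-c\Delta t^2},\qquad0<t\le1,
\end{equation}
with $c$ and $C$ independent of $C_1$.

For $C_1$ large, all of the at most $Q^2$ anchors satisfy $s/2\le|S_h|\le2s$ with high probability. Since $L=O(T_0\ln n)\le q^4$, this gives \eqref{eq:standing}. On the same event $|S_h|=\bar se^{\zeta_h}$, where the $\zeta_h$ are independent copies of $\xi-\kappa$. We have $|\xi|\le\min(\ln2,\,2|Z/s-1|)$, so \eqref{eq:conc} shows that $\zeta_h$ is centred and sub-Gaussian with variance proxy $O(1/q)$. For any set $\mathcal A$ of anchors it follows that
\begin{equation}\label{eq:subg}
\dP\Big(\Big|\sum_{h\in\mathcal A}\zeta_h\Big|>t\Big)\le2\exp(-c\,qt^2/|\mathcal A|).
\end{equation}

\emph{Three events.} Fix a cell. We require:
\begin{enumerate}
\item[(a)] $|\sum\zeta_h|\le q^{0.9}$ over every run of consecutive terminals of a tail;
\item[(b)] $|\zeta_h|\le q^{-1/3}$ for every terminal of an arm;
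\item[(c)] $|\sum\zeta_h|\le0.01\ln q$ over the $2k+2$ terminals of every bridge type.
\end{enumerate}
These are $q^{O(1)}$ conditions. By \eqref{eq:subg}, each fails with probability at most $2e^{-cq^{0.3}}$, $2e^{-cq^{1/3}}$ and $2e^{-c(\ln q)^2}$ respectively. So all of them hold with probability $1-o(1)$.

Sockets have $\zeta_h=O(1)$. By (a) and (b), the sum of $\zeta_h$ over any run of consecutive anchors of any template of the cell is then $o(q)$.

\emph{Verification.} We have $p^g|W|^{g-1}=(\lambda^g/n)(1-O(gn^{-0.9}))$. For a template with anchors $h_0,\dots,h_T$ and for $a\le a'$, this gives
\begin{equation}\label{eq:mu}
\mu_A([t_a,t_{a'}])=(1+o(1))\,\frac{\bar s\,\pi_{a'}}{\pi_a}\exp\Big(\sum_{j=a}^{a'}\zeta_{h_j}\Big)=\frac{\bar s\,\pi_{a'}}{\pi_a}\,Q^{o(1)}.
\end{equation}
Recall that $\bar s\ge Q^{60}/2$ and $\mu_*\ge Q^{-5}$. By \eqref{eq:tuning}, the ratio $\bar s\pi_{a'}/\pi_a$ is at least
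\begin{itemize}
\item $Q^{30}$ if $a=0$ and $a'<T$;
\item $\bar s/\lambda$ if $0<a\le a'<T$ or $a=a'$;
\item $\bar s\mu_*/(\lambda Q^{30})\ge Q^{25}/(2\lambda)$ if $0<a<a'=T$.
\end{itemize}
This proves (G1) for intervals with marked endpoints. Extending an interval by an unmarked time multiplies $\mu_A$ by $p|W|\ge1$. For the same reason, an interval with no marked time has $\mu_A\ge|W|$. So (G1) holds in general.

Taking $(a,a')=(0,T)$ in \eqref{eq:mu} gives $\mu_A=Q^{-1/2+o(1)}$ for tails and $\mu_A=Q^{-5+o(1)}$ for arms, which is (G2).

Finally, $\nu_{rij}(u,v)=\Theta(q^{0.05})\exp(\sum\zeta_h)$, with the sum as in (c). This lies between $\Omega(q^{0.04})$ and $O(q^{0.06})$. Since $(\ln m)^2=O((\ln q)^2)$ and $m/q^{1.01}\ge q^{0.09}$, condition (G3) follows. \qed

\section{Proofs for embedding reconstruction}

\subsection{Proof of Lemma~\ref{lem:stars}}

\emph{The host graph.} The automorphisms of the frame include all permutations of hubs, all swaps of twins, and all permutations of the ports of an anchor or of the pins of a port. Given the image of the frame, the ports used by the wires therefore have the law of $P^*$. Different pairs of ports involve disjoint sets of $s^2$ pairs of pins. The noise thus joins them independently with probability $p$.

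\emph{All cells are good.} Let $\theta=\lambda/\lambda_0\in[1,1.003]$. Then $pM=\theta(1+O(n^{-0.1}))$, and \eqref{eq:standing} is immediate. For every template,
\[
\mu_A=(1+o(1))\mu_*\theta^L,\qquad\text{and so}\qquad \nu_{rij}(u,v)=(1+o(1))Q^{0.01}\theta^{2k+2}.
\]
Since $20\log_21.003<0.087$, we have $1\le\theta^{2k+2}=O(Q^{0.087})$. Hence $Q^{0.01}/2\le\nu\le Q^{0.1}$, which gives (G3) because $m\sim Q^{1/8}$. Tails have $\mu_A=\Theta(Q^{-1/2})$ and arms have $\mu_A\le Q^{-4.9}$, which gives (G2).

A proper interval starting at $0$ has $\mu_A\ge(1-o(1))Q^{30}$. An interval $[a,a']$ with $a>0$ has $\mu_A\ge(1-o(1))|A_{a'}|\ge Q^{60}$. This gives (G1).

\emph{Identification.} Call the root, hubs, anchors and ports \emph{heavy}. In $\Gamma$ their degrees are, respectively, $Q$, of order $n^{0.6}$, between $Q^{30}$ and $O(n^{0.1})$, and of order $n^{0.45}$. All other degrees are at most $2$, and with high probability the noise adds at most $\ln n$ to each degree. So the four classes are determined by $G$.

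There are $O(n^{0.103})$ heavy vertices. With probability $1-O(n^{0.103}K/n)=1-o(1)$, no noise edge joins one of them to a planted vertex. Adjacencies between heavy vertices are then those of the frame. The type of an anchor is determined by its number of non-heavy neighbours.

Consider paths of length $3$ between two ports whose inner vertices are not heavy. Such a path that does not pass through pins of both ports contains a noise edge from a port to an unplanted vertex. The mean number of these paths is $O((n^{0.103})^2s/n)=o(1)$. So with high probability the paths of length $3$ considered give exactly the host graph.

\emph{Sampling $G$.} Start from the image of the frame. For each edge of the host graph, draw the edges between the two sets of pins independently with probability $\lambda/n$, conditioned on at least one being present. For each non-adjacent pair of ports, draw none. Draw independent noise on all remaining pairs of vertices.

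Given $P^*$, this is the correct conditional law except at the edges of $P^*$, of which there are at most $Q^2$. At each of them, the true law and the simulated law are both within $O(p)$ of a single uniform pair of pins. The requirement that no pin be used twice contributes a further $O(1/s)$ per edge. The total error is $O(Q^2(p+1/s))=o(1)$. \qed

\end{document}
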